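\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
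\newcommand{\hh}{\mathbf h}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\corank}{\operatorname{corank}}
\newcommand{\Span}{\operatorname{span}}

\title[The index of quotients of Borel subalgebras]
{The index of quotients of Borel subalgebras and a conjecture of Righi and Yu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Righi and Yu gave a combinatorial upper bound for the index of the quotient of a Borel subalgebra by an ad-nilpotent ideal. They proved that it is exact in type $A$ and conjectured that it is exact in every type. We disprove the conjecture in types $B_\ell$ and $D_\ell$ for $\ell\ge7$, in type $C_\ell$ for $\ell\ge9$, and in types $E_6$, $E_7$ and $E_8$. The error is unbounded in each of the series $B$, $C$ and $D$. In types $B_\ell$ and $D_\ell$ with $\ell$ odd, we construct quotients of index zero for which the bound is at least $\ell-5$. The proofs compare matchings of roots with reductions by abelian ideals.
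\end{abstract}
\maketitle

\section{Introduction}

The index of a Lie algebra $\fq$ is the least corank of the alternating forms $B_f(x,y)=f([x,y])$, where $f\in\fq^*$. It is the codimension of a generic coadjoint orbit. It vanishes exactly when $\fq$ carries an exact symplectic form, and $\fq$ is then called Frobenius.

For many Lie algebras built from root systems, the index can be read from combinatorial data. Kostant's cascade \cite{Kostant} describes the generic coadjoint orbits of a Borel subalgebra. Dergachev and Kirillov \cite{DK} compute the index of seaweed algebras of type $A$. Tauvel and Yu \cite{TY} use cascades to bound the index of a seaweed algebra of any type, and Joseph \cite{Joseph} proves that their bound is exact. Index formulas for Lie poset algebras of arbitrary height have recently appeared in types $A$ and $C$; see \cite{CollA} and \cite{PosetC}.

These results concern subalgebras. Quotients of Borel subalgebras occur in the work of Damianou, Sabourin and Vanhaecke \cite{DSV}, who attach a Toda system to each quotient by an ad-nilpotent ideal. The index of the quotient determines how many integrals are needed for Liouville integrability.

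Let $\fg$ be a simple Lie algebra of rank $\ell$ over an algebraically closed field of characteristic zero, with Borel subalgebra $\fb$, nilradical $\fn$ and positive roots $\Delta^+$. An ad-nilpotent ideal of $\fb$ is the span $\fg^\Phi$ of the root spaces in an upper set $\Phi\subseteq\Delta^+$. Write $\fq_\Phi=\fb/\fg^\Phi$ and $\fm_\Phi=\fn/\fg^\Phi$. Panov \cite{Panov} determines the index of $\fm_\Phi$ in type $A$ by a procedure which repeatedly removes a root together with its decompositions into two roots. Righi and Yu \cite{RY} extend this procedure to all types and call the resulting sequences of roots H-sequences. They prove that
\begin{equation}\label{eq:RY}
 \ind\fq_\Phi\le\mu(\Phi):=\min_{\hh}\bigl(\ell+|\hh|-2\rank\hh\bigr),
\end{equation}
where $\hh$ runs through the H-sequences of $\Delta^+\setminus\Phi$, $|\hh|$ is the length of $\hh$, and $\rank\hh$ is the dimension of its span. They show that equality holds in type $A$ and conjecture that it always holds. They also show that their analogous bound for $\fm_\Phi$ is not exact in type $C_7$. We know of no later work deciding the conjecture.

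Our main result is that the conjecture fails for all but finitely many simple Lie algebras outside type $A$.

\begin{maintheorem}[Theorem~\ref{thm:all}]\label{thm:A}
Let $\fg$ be of type $B_\ell$ or $D_\ell$ with $\ell\ge7$, of type $C_\ell$ with $\ell\ge9$, or of type $E_6$, $E_7$ or $E_8$. There is an ad-nilpotent ideal $\fg^\Phi$ such that $\ind\fq_\Phi<\mu(\Phi)$.
\end{maintheorem}

Our smallest counterexample has dimension $28$, and its verification needs no structure constants beyond the fact that they are $\pm1$.

\begin{maintheorem}[Theorem~\ref{thm:E6}]\label{thm:B}
In type $E_6$, let $\Phi$ consist of the roots of height at least five other than $\alpha_2+\alpha_3+2\alpha_4+\alpha_5$. Then $\ind\fq_\Phi=0$ and $\mu(\Phi)\ge2$.
\end{maintheorem}

In the classical series, the error can grow linearly with the rank.

\begin{maintheorem}[Theorem~\ref{thm:BD} and Theorem~\ref{thm:C}]\label{thm:Cintro}
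\leavevmode
\begin{enumerate}
\item In types $B_\ell$ and $D_\ell$ with $\ell\ge7$ odd, there is an upper set $\Phi$ with $\ind\fq_\Phi=0$ and $\mu(\Phi)\ge\ell-5$.
\item In type $C_{2m+3}$ with $m\ge3$, there is an upper set $\Phi$ with
\[
 \ind\fq_\Phi=\binom m2-2\Bigl\lfloor\frac m2\Bigr\rfloor,
 \qquad \mu(\Phi)=\binom m2.
\]
\end{enumerate}
\end{maintheorem}

The method comes from Zheng's study of symplectic structures on path Lie algebras \cite[Section~5]{Zheng}. There the rank of $B_f$ is approached in two ways. One uses matchings of basis vectors and the span of the unmatched weights. The other reduces by an isotropic ideal, which splits off a nondegenerate block and leaves a smaller Lie algebra. For the existence of symplectic forms on full path Lie algebras, the two approaches give the same criterion. An H-sequence is a matching constructed greedily, and we compare it with the corresponding reduction of $\fq_\Phi$. In types $B$ and $D$, the reduced algebra contains a Heisenberg algebra whose bracket is divisible by two. An H-sequence cannot detect this bracket, because the rank estimate that it provides also holds in characteristic two. Types $E_6$ and $C$ require direct arguments about matchings.

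We do not obtain a formula to replace \eqref{eq:RY}. We also leave the conjecture undecided in types $B_2,\dots,B_6$, $C_3,\dots,C_8$, $D_4,D_5,D_6$, $F_4$ and $G_2$.

Section~\ref{sec:prelim} contains the matching and reduction lemmas. In Section~\ref{sec:E6}, we treat type $E_6$. In Section~\ref{sec:BD}, we treat types $B$ and $D$, and in Section~\ref{sec:C}, type $C$. In Section~\ref{sec:comparison}, we pass to larger root systems and draw further consequences.

\section{Preliminaries and general tools}\label{sec:prelim}

We recall H-sequences and prove the two estimates used throughout. The field $\kk$ is algebraically closed of characteristic zero, and $\fh\subset\fb$ is a Cartan subalgebra. Roots are numbered as in \cite{Bourbaki}. We write $\alpha\le\beta$ if $\beta-\alpha$ is a sum of positive roots or zero.

\subsection{H-sequences}
Fix an upper set $\Phi\subseteq\Delta^+$ and let $E=\Delta^+\setminus\Phi$. The following is the definition of \cite[Section~2]{RY}, stated as a procedure.

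\begin{definition}\label{def:H}
Initially all roots of $E$ are present. A step chooses a root $\theta$ which is maximal among the present roots. It removes $\theta$, together with every pair of present roots whose sum is $\theta$. We call $\theta$ the pivot of the step, and say that the two roots of each such pair are paired. Steps are repeated until no root is present. The list of pivots $\hh=(\theta_1,\dots,\theta_s)$ is an H-sequence of $E$.
\end{definition}

Every root of $E$ is either a pivot or belongs to exactly one pair. We shall often use two immediate consequences of the definition.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item A maximal root of $E$ is a pivot of every H-sequence.
\item A root is not chosen as a pivot while a larger root is present.
\end{enumerate}
Put $\mu(\hh)=\ell+|\hh|-2\rank\hh$. Then
\begin{equation}\label{eq:mu}
 \mu(\hh)=(\ell-\rank\hh)+(|\hh|-\rank\hh)\ge|\hh|-\ell,
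 \qquad \mu(\hh)\equiv\ell+|E|\pmod2.
\end{equation}

\subsection{Matchings and Pfaffians}
The argument of this subsection is that of Righi and Yu \cite[Section~3]{RY}, who follow \cite{TY}. We include it because we need it in characteristic two.

\begin{definition}
For $\Theta\subseteq E$, let $G(\Theta)$ be the graph on $E\setminus\Theta$ in which $\alpha$ and $\beta$ are adjacent when $\alpha+\beta\in\Theta$. The label of this edge is $\alpha+\beta$.
\end{definition}

If $\Theta$ is the set of pivots of $\hh$, the pairs removed by $\hh$ form a perfect matching $M_\hh$ of $G(\Theta)$.

\begin{lemma}\label{lem:unique}
No other perfect matching of $G(\Theta)$ has the same number of edges of each label as $M_\hh$. If $\Theta$ is linearly independent, then $M_\hh$ is the only perfect matching of $G(\Theta)$.
\end{lemma}
\begin{proof}
Let $M$ have the same number of edges of each label as $M_\hh$. Suppose that $M$ contains all pairs removed before step $i$. Its edges with label $\theta_i$ then join roots present at step $i$, so they belong to $M_\hh$. Since their number is the same, $M$ contains all pairs removed at step $i$. By induction $M=M_\hh$.

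For any perfect matching, the sum of the labels is $\sum_{\alpha\in E\setminus\Theta}\alpha$. If $\Theta$ is independent, this sum determines the number of edges of each label.
\end{proof}

\begin{proposition}\label{prop:anyfield}
Let $K$ be an algebraically closed field of any characteristic. Let $\fm$ be a Lie algebra over $K$ with basis $(X_\alpha)_{\alpha\in E}$ such that $[X_\alpha,X_\beta]$ is a nonzero multiple of $X_{\alpha+\beta}$ if $\alpha+\beta\in E$, and is zero otherwise. For every H-sequence $\hh$, there is $f\in\fm^*$ such that $\corank B_f\le|\hh|$ and $f(X_\alpha)=0$ whenever $\alpha$ is not a pivot.
\end{proposition}
\begin{proof}
Let $f$ vanish on $X_\alpha$ for $\alpha\notin\Theta$, and regard its values on the pivots as variables. The Pfaffian of $B_f$ on $\Span\{X_\alpha\mid\alpha\notin\Theta\}$ is a sum of nonzero monomials indexed by the perfect matchings of $G(\Theta)$. By Lemma~\ref{lem:unique}, the monomial of $M_\hh$ occurs only once. Hence the Pfaffian is nonzero for some $f$, and $\rank B_f\ge|E|-|\hh|$.
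\end{proof}

\subsection{Reduction by an abelian ideal}
The next lemma is the block computation behind the terminal-path reduction of \cite{Zheng}. Its consequence for semidirect products is a case of the formula of Ra\"is \cite{Rais}.

\begin{lemma}\label{lem:block}
Let $B$ be an alternating form on a finite-dimensional space $V$ over any field, and let $I$ be an isotropic subspace. Then
\[
 \rank B=2(\dim V-\dim I^\perp)+\rank(B|_{I^\perp}),
 \qquad \corank B\ge2\dim I-\dim V.
\]
\end{lemma}
\begin{proof}
Choose a complement $J$ of $I^\perp$ in $V$. No nonzero vector of $J$ is orthogonal to $I$, so some subspace $I'\subseteq I$ is paired perfectly with $J$. Write $I^\perp=I'\oplus R$. On $I'\oplus J\oplus R$, the matrix of $B$ is
\[
 \begin{pmatrix}0&P&0\\-P^T&*&*\\0&*&\Omega\end{pmatrix},
\]
with $P$ invertible. Row and column operations using $P$ clear the starred blocks. Thus $\rank B=2\dim J+\rank\Omega$, and $\rank\Omega=\rank(B|_{I^\perp})$. The inequality follows because $\rank(B|_{I^\perp})\le\dim I^\perp-\dim I$ and $\dim I^\perp\ge\dim I$.
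\end{proof}

Let $\fq=\fl\oplus\fa$, where $\fl$ is a subalgebra and $\fa$ is an abelian ideal. For $\varphi\in\fa^*$, put $\fl_\varphi=\{x\in\fl\mid\varphi([x,\fa])=0\}$.

\begin{lemma}\label{lem:reduction}
Suppose that $\dim\fl_\varphi=\dim\fl-\dim\fa$. For every $f\in\fq^*$ extending $\varphi$, we have $\corank B_f=\corank(B_f|_{\fl_\varphi})$. If $\fl$ is the Lie algebra of an algebraic group acting on $\fq$ by automorphisms with differential $\operatorname{ad}$, then $\ind\fq=\ind\fl_\varphi$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:block} to $I=\fa$. Here $I^\perp=\fl_\varphi\oplus\fa$ has codimension $\dim\fa$, and $\fa$ lies in the radical of $B_f|_{I^\perp}$. This gives the first assertion. In the second, the orbit of $\varphi$ is open in $\fa^*$. Hence a generic element of $\fq^*$ is conjugate to an extension of $\varphi$, and such extensions restrict to arbitrary forms on $\fl_\varphi$.
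\end{proof}

\section{A Frobenius quotient in type \texorpdfstring{$E_6$}{E6}}\label{sec:E6}

We show that the quotient in Theorem~\ref{thm:B} is Frobenius because a certain graph has an odd number of perfect matchings. An H-sequence detecting this would require a graph with exactly one.

Denote a root by the list of its simple summands, so that $23445$ means $\alpha_2+\alpha_3+2\alpha_4+\alpha_5$. The set $E$ consists of the $22$ roots
\begin{gather*}
 1,\ 2,\ 3,\ 4,\ 5,\ 6;\qquad 13,\ 24,\ 34,\ 45,\ 56;\qquad
 134,\ 234,\ 245,\ 345,\ 456;\\
 1234,\ 1345,\ 2345,\ 2456,\ 3456;\qquad 23445.
\end{gather*}
Its complement is an upper set. The set $\Theta_0$ of maximal roots of $E$ has five elements, whose decompositions are as follows.
\begin{center}
\begin{tabular}{rl}
\toprule
Root & Pairs with this sum\\
\midrule
$1234$ & $\{1,234\}$, $\{13,24\}$, $\{134,2\}$\\
$1345$ & $\{1,345\}$, $\{13,45\}$, $\{134,5\}$\\
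$2456$ & $\{6,245\}$, $\{56,24\}$, $\{456,2\}$\\
$3456$ & $\{6,345\}$, $\{56,34\}$, $\{456,3\}$\\
$23445$ & $\{4,2345\}$, $\{24,345\}$, $\{34,245\}$, $\{45,234\}$\\
\bottomrule
\end{tabular}
\end{center}
Thus $G(\Theta_0)$ has three components. They are the edge $\{4,2345\}$, the path $(5,134,2,456,3)$, and the union $T$ of the two hexagons
\[
 T_1=(345,1,234,45,13,24),\qquad T_2=(345,6,245,34,56,24),
\]
which share the edge $\{24,345\}$. Deleting that edge leaves a cycle $T_0$ of length ten. The graph $T$ has exactly three perfect matchings: one contains the shared edge, and two lie in $T_0$.

The elements $h\in\fh$ on which all roots of $\Theta_0$ equal one form the line
\begin{equation}\label{eq:line}
 \alpha_2(h)=\alpha_3(h)=\alpha_5(h)=t,\qquad
 \alpha_1(h)=\alpha_6(h)=\frac{1-t}2,\qquad
 \alpha_4(h)=\frac{1-3t}2.
\end{equation}
In particular, $\Theta_0\cup\{\alpha_2\}$ is a basis of $\fh^*$.

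\begin{proposition}\label{prop:E6index}
The Lie algebra $\fq_\Phi$ is Frobenius.
\end{proposition}
\begin{proof}
Use a Chevalley basis, and put $\Theta=\Theta_0\cup\{\alpha_2\}$. Let $f$ equal one on $X_\theta$ for $\theta\in\Theta$, and vanish on $\fh$ and the other root vectors. The subspace $\fh$ is isotropic. Since $\Theta$ is a basis of $\fh^*$, we have $\fh^\perp=\fh\oplus R$, where $R=\Span\{X_\alpha\mid\alpha\in E\setminus\Theta\}$.

The graph $G(\Theta)$ is obtained from $G(\Theta_0)$ by deleting the vertex $2$, and no edge is added. It is therefore the disjoint union of $T$ and three edges. All nonzero structure constants are $\pm1$, so the Pfaffian of $B_f|_R$ is a sum of three terms $\pm1$. It is nonzero. Lemma~\ref{lem:block} gives $\rank B_f=12+16=\dim\fq_\Phi$.
\end{proof}

\begin{proposition}\label{prop:E6H}
No H-sequence of $E$ is a basis of $\fh^*$.
\end{proposition}
\begin{proof}
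Suppose that the set $\Theta$ of pivots is a basis. By (R1), $\Theta=\Theta_0\cup\{\theta\}$ for some $\theta$. Let $h$ be the element on which all pivots equal one. There are six pivots and eight pairs, so $\sum_{\alpha\in E}\alpha(h)=14$. On the other hand,
\[
 \sum_{\alpha\in E}\alpha
 =5\alpha_1+8\alpha_2+11\alpha_3+16\alpha_4+11\alpha_5+5\alpha_6
\]
takes the value $13+t$ on \eqref{eq:line}. Hence $t=1$. The roots of $E\setminus\Theta_0$ with value one at this point are
$2$, $3$, $5$, $13$, $56$, $234$, $245$ and $345$. The diagram automorphism preserves $E$, so we may assume that $\theta$ is $2$, $3$, $13$, $234$ or $345$.

In each case, the vertices of $G(\Theta)$ are partitioned by the edge $\{4,2345\}$ and the following edges and even cycle.
\begin{center}\small
\begin{tabular}{rll}
\toprule
$\theta$ & Edges & Cycle\\
\midrule
$2$ & $\{5,134\}$, $\{456,3\}$ & $T_0$\\
$3$ & $\{5,134\}$, $\{2,456\}$ & $T_0$\\
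$13$ & $\{5,134\}$, $\{2,456\}$, $\{1,3\}$, $\{234,45\}$ & $T_2$\\
$234$ & $\{5,134\}$, $\{1,345\}$, $\{13,45\}$, $\{6,245\}$ & $(2,456,3,24,56,34)$\\
$345$ & $\{1,234\}$, $\{6,245\}$ & $(3,45,13,24,56,34,5,134,2,456)$\\
\bottomrule
\end{tabular}
\end{center}
Thus $G(\Theta)$ has at least two perfect matchings, contrary to Lemma~\ref{lem:unique}.
\end{proof}

\begin{theorem}\label{thm:E6}
For this ideal in type $E_6$, we have $\ind\fq_\Phi=0$ and $\mu(\Phi)\ge2$.
\end{theorem}
\begin{proof}
The first assertion is Proposition~\ref{prop:E6index}. By \eqref{eq:mu}, $\mu(\hh)$ is even and nonnegative, and it vanishes only if $\hh$ is a basis. Apply Proposition~\ref{prop:E6H}.
\end{proof}

\section{Quotients in types \texorpdfstring{$B$ and $D$}{B and D}}\label{sec:BD}

We construct Frobenius quotients all of whose H-sequences are long. A reduction in characteristic zero gives the index. The same reduction in characteristic two gives the bound on the length.

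\subsection{The quotients}
Let $\ell=2k+3$ with $k\ge2$. Let $V$ have basis $e_1,\dots,e_\ell$. For a space with an ordered basis, write $\fb(\cdot)$ and $\fn(\cdot)$ for the upper triangular and strictly upper triangular matrices. The Borel subalgebra is $\fb(V)\ltimes\Lambda^2V$ in type $D_\ell$. In type $B_\ell$ it is $\fb(V)\ltimes(V\oplus\Lambda^2V)$, where $[w,w']=w\wedge w'$ for $w,w'\in V$ and $\Lambda^2V$ commutes with $V\oplus\Lambda^2V$. The root vectors for $\eps_i-\eps_j$, $\eps_i+\eps_j$ and $\eps_i$ are $E_{ij}$, $e_i\wedge e_j$ and $e_i$. The bracket of two of them is $\pm1$ times a third whenever the sum of the roots is a root.

In type $D_\ell$, take the upper set
\[
 \Phi=\{\eps_1-\eps_\ell\}\cup\{\eps_1+\eps_j\mid2\le j\le\ell\}
 \cup\{\eps_2+\eps_j\mid3\le j<\ell\}.
\]
In type $B_\ell$, add $\eps_1$ to this set. Put
\[
 W=\Span\{e_2,\dots,e_\ell\},\qquad C=\Span\{e_3,\dots,e_{\ell-1}\},
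 \qquad U=\kk e_2\oplus C,
\]
and
\[
 \fl=\kk E_{11}\oplus\fb(W),\qquad
 \fa=\Span\{E_{1j}\mid2\le j<\ell\}\oplus\Lambda^2W/(e_2\wedge C).
\]
Then $\fq_\Phi=\fl\oplus\fa$ in type $D$, and $\fq_\Phi=\fl\oplus\fa\oplus W$ in type $B$. In both cases $\fa$ is an abelian ideal, and in type $B$ it commutes with $W$. We have
\begin{equation}\label{eq:dims}
 \dim\fa=\dim\fn(W)+1,\qquad\dim\fl-\dim\fa=2k+2.
\end{equation}
These definitions, and the next lemma, make sense over every field.

A form $\varphi\in\fa^*$ is a pair $(v,q)$. Here $v=\sum_j\varphi(E_{1j})e_j\in U$, and $q(w,w')=\varphi(w\wedge w')$ is an alternating form on $W$ with $q(e_2,U)=0$. An element $tE_{11}+x$ lies in $\fl_\varphi$ exactly when
\begin{equation}\label{eq:stab}
 xv=tv,\qquad q(xw,w')+q(w,xw')=0\quad(w,w'\in W).
\end{equation}
For $u\in C$, define operators on $W$ by
\[
 N_uw=q(u,w)e_2+q(e_2,w)u,\qquad Zw=q(e_2,w)e_2.
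\]

\begin{lemma}\label{lem:heis}
Suppose that $q(e_2,e_\ell)\ne0$. Then
$\fs_\varphi=\{N_u\mid u\in C,\ q(u,v)=0\}\oplus\kk Z$
is a subspace of $\fl_\varphi\cap\fn(W)$ of dimension at least $2k$. It maps $U$ into $\kk e_2$, and
\[
 [N_u,N_{u'}]=2q(u,u')Z,\qquad[N_u,Z]=0.
\]
\end{lemma}
\begin{proof}
The operators $N_u$ and $Z$ kill $e_2$, map $U$ into $\kk e_2$, and map $W$ into $U$. Hence they lie in $\fn(W)$. Their values at $e_\ell$ show that $(u,c)\mapsto N_u+cZ$ is injective. The expressions $q(N_uw,w')$ and $q(Zw,w')$ are symmetric in $w,w'$, which is the second condition of \eqref{eq:stab}. Also $N_uv=q(u,v)e_2$ and $Zv=0$. Finally, $N_uN_{u'}=q(u,u')Z$ and $N_uZ=ZN_u=0$.
\end{proof}

\subsection{The index}

\begin{proposition}\label{prop:BDindex}
The Lie algebra $\fq_\Phi$ is Frobenius in both types.
\end{proposition}
\begin{proof}
Take $\varphi=(v,q)$ with
\[
 q=e_2^*\wedge e_\ell^*+\sum_{i=1}^ke_{2i+1}^*\wedge e_{2i+2}^*,
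 \qquad v=\sum_{i=1}^ke_{2i+2}.
\]
Let $\tau$ be the involution of $\{2,\dots,\ell\}$ exchanging the indices paired by $q$. The second condition of \eqref{eq:stab} says that $x_{ii}=-x_{\tau i,\tau i}$ and that $x_{ij}=\pm x_{\tau j,\tau i}$, with no restriction when $j=\tau i$. If $x$ is upper triangular, an entry above the diagonal can therefore be nonzero only when $\tau j<\tau i$. These positions are those in row $2$, those in column $\ell$, and the positions $(2i+1,2i+2)$. Hence
\[
 x=x_0+\sum_i\lambda_iE_{2i+1,2i+2}+N_u+cZ,
\]
with $x_0$ diagonal. The equation $xv=tv$ gives $\lambda_i=0$, $q(u,v)=0$ and $x_{2i+2,2i+2}=t$. Thus $\fl_\varphi=\kk h_1\oplus\kk h_2\oplus\fs_\varphi$, where
\[
 h_1=E_{22}-E_{\ell\ell},\qquad
 h_2=E_{11}+\sum_{i=1}^k(E_{2i+2,2i+2}-E_{2i+1,2i+1}).
\]
Its dimension is $2k+2$, so Lemma~\ref{lem:reduction} applies to $\fl\oplus\fa$ by \eqref{eq:dims}. Moreover,
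\[
 [h_1,Z]=2Z,\qquad[h_1,N_u]=N_u,\qquad[h_2,Z]=0,\qquad[h_2,N_u]=N_{h_2u}.
\]

Let $v'=\sum_ie_{2i+1}$, so that $q(v',v)=k\ne0$. The orthogonal complement $C_0$ of $v$ and $v'$ in $C$ is nondegenerate. It is stable under $h_2$, since $h_2v=v$ and $h_2v'=-v'$. Extend $\varphi$ to a form $f$ on $\fl\oplus\fa$ with $f(Z)=f(N_v)=1$ and $f(N_u)=0$ for $u\in C_0$. Then $\fl_\varphi$ is the $B_f$-orthogonal sum of $\{N_u\mid u\in C_0\}$ and $\Span\{h_1,h_2,Z,N_v\}$. On the first summand the form is $2q$. In the second, the isotropic planes $\Span\{h_1,h_2\}$ and $\Span\{Z,N_v\}$ are paired by the matrix $\left(\begin{smallmatrix}2&1\\0&1\end{smallmatrix}\right)$. Both summands are nondegenerate, so $B_f$ is nondegenerate on $\fl\oplus\fa$.

In type $B$, extend $f$ by zero on $W$. Then $W$ is orthogonal to $\fl\oplus\fa$, and $B_f|_W=q$ is nondegenerate.
\end{proof}

\subsection{The length of an H-sequence}
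Type $B$ requires one preliminary observation.

\begin{lemma}\label{lem:short}
In type $B$, the root $\eps_2$ is not a pivot of any H-sequence.
\end{lemma}
\begin{proof}
The root $\theta=\eps_2+\eps_\ell$ is maximal in $E$, so it is a pivot. A pivot which removes $\eps_2$ or $\eps_\ell$ has the form $\eps_j$ or $\eps_j+\eps_\ell$ with $j\ge2$. All these roots are at most $\theta$. By (R2), both $\eps_2$ and $\eps_\ell$ are present when $\theta$ is chosen, and they are paired at that step.
\end{proof}

\begin{proposition}\label{prop:BDH}
Every H-sequence of $E$ has length at least $2\ell-5$.
\end{proposition}
\begin{proof}
Work over an algebraically closed field $K$ of characteristic two. Let $\fm=\fn(W)\oplus\fa$ in type $D$, and $\fm=\fn(W)\oplus\fa\oplus W$ in type $B$. This Lie algebra satisfies the hypothesis of Proposition~\ref{prop:anyfield}. Let $P=\fm^*$ in type $D$, and $P=\{f\in\fm^*\mid f(e_2)=0\}$ in type $B$. By that proposition and Lemma~\ref{lem:short}, it suffices to show that $\corank B_f\ge4k+1$ for all $f\in P$. This is a closed condition on $f$, so we may assume that $\varphi=f|_\fa$ satisfies $q(e_2,e_\ell)\ne0$.

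By Lemma~\ref{lem:heis}, $\fs_\varphi$ is abelian over $K$ and is orthogonal to $\fa$. Thus $\fa\oplus\fs_\varphi$ is isotropic. In type $D$, Lemma~\ref{lem:block} and \eqref{eq:dims} give
\[
 \corank B_f\ge2(\dim\fa+2k)-(2\dim\fa-1)=4k+1.
\]

In type $B$, choose a $q$-isotropic subspace $C_1\subset C$ of dimension $k$, and put $W_0=Ke_2\oplus C_1$. Then $W_0$ is isotropic and commutes with $\fa$. It is orthogonal to $\fs_\varphi$, because $[\fs_\varphi,W_0]\subseteq Ke_2$ and $f(e_2)=0$. Thus $\fa\oplus\fs_\varphi\oplus W_0$ is isotropic. Since $\dim W=2\dim W_0$, we obtain the same inequality.
\end{proof}

Proposition~\ref{prop:BDindex}, Proposition~\ref{prop:BDH} and \eqref{eq:mu} now give the result for these types.

\begin{theorem}\label{thm:BD}
In types $B_\ell$ and $D_\ell$ with $\ell\ge7$ odd, the upper set $\Phi$ above satisfies $\ind\fq_\Phi=0$ and $\mu(\Phi)\ge\ell-5$.
\end{theorem}

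\section{Quotients in type \texorpdfstring{$C$}{C}}\label{sec:C}

In type $C$, some structure constants vanish in characteristic two, and Proposition~\ref{prop:anyfield} cannot be used in the same way. We compute the index by reduction and then follow an arbitrary H-sequence step by step. The ideals are similar in shape to the one used for $\fm_\Phi$ in \cite[Section~6]{RY}.

Let $\ell=2m+3$ with $m\ge3$, and rename $\eps_1,\dots,\eps_\ell$, in this order, as
\[
 \eps_1,\ a_1,\dots,a_m,\ c,\ d,\ b_1,\dots,b_m.
\]
Let $\Phi$ be the upper set generated by $\eps_1-b_1$, $a_m+d$ and $2c$. Then $E$ consists of
\begin{enumerate}
\item the roots $\eps_1-a_i$, $\eps_1-c$ and $\eps_1-d$;
\item all roots $\eps_i-\eps_j$ with $2\le i<j\le\ell$;
\item the roots $a_i+b_j$, $c+d$, $2d$, $c+b_j$, $d+b_j$ and $b_i+b_j$.
\end{enumerate}

\subsection{The index}
The Borel subalgebra is $\fb(V)\ltimes S^2V$. Denote the basis vectors of weights $a_i,c,d,b_i$ by $\mathbf a_i,\mathbf c,\mathbf d,\mathbf b_i$. Let $W$ be their span, and let $A=\Span\{\mathbf a_i\}$. Then $\fq_\Phi=\fl\oplus\fa$, where $\fl=\kk E_{11}\oplus\fb(W)$ and the abelian ideal $\fa$ is spanned by the root vectors in (i) and (iii). Counting gives
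\[
 \dim\fl=1+(m+1)(2m+3),\qquad
 \dim\fa=m^2+2m+3+\binom{m+2}2,
\]
so $\dim\fl-\dim\fa=2m+\binom m2$.

\begin{proposition}\label{prop:Cindex}
We have $\ind\fq_\Phi=\binom m2-2\lfloor m/2\rfloor$.
\end{proposition}
\begin{proof}
As in Section~\ref{sec:BD}, a form $\varphi\in\fa^*$ is a pair $(v,q)$, now with $q$ symmetric, and $\fl_\varphi$ is given by \eqref{eq:stab}. Take $v=\mathbf c+\mathbf d$ and $q(\mathbf a_i,\mathbf b_i)=q(\mathbf c,\mathbf d)=1$, with all other values on basis vectors zero apart from those given by symmetry. For $y,z\in W$, let $y\wedge z$ be the operator $w\mapsto q(z,w)y-q(y,w)z$.

Let $\tau$ again exchange the indices paired by $q$. The second condition of \eqref{eq:stab} says that $x_{ij}=-x_{\tau j,\tau i}$. An upper triangular solution therefore has an off-diagonal entry only at positions with $i<j$, $\tau j<\tau i$ and $j\ne\tau i$. It follows that the solutions are
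\[
 x=x_0+\sum_i\mathbf a_i\wedge z_i+x_1,
\]
where $x_0$ is a diagonal solution, $z_i\in\Span\{\mathbf c,\mathbf d\}$ and $x_1\in A\wedge A$. If $x_0\mathbf c=\lambda\mathbf c$, then
$xv=\lambda(\mathbf c-\mathbf d)+\sum_iq(z_i,v)\mathbf a_i$. So $xv=tv$ means that $\lambda=t=0$ and that each $z_i$ is a multiple of $z=\mathbf c-\mathbf d$. Hence
\[
 \fl_\varphi=\mathfrak t\oplus(A\wedge z)\oplus(A\wedge A),
\]
where $\mathfrak t$ consists of the diagonal operators with eigenvalues $t_i$ on $\mathbf a_i$, $-t_i$ on $\mathbf b_i$, and zero on $\mathbf c,\mathbf d$. This algebra has dimension $2m+\binom m2$, so Lemma~\ref{lem:reduction} gives $\ind\fq_\Phi=\ind\fl_\varphi$.

The subspace $A\wedge A$ commutes with itself and with $A\wedge z$, and $\mathfrak t$ acts on $\mathbf a_i\wedge\mathbf a_j$ by $t_i+t_j$. Also $[\mathbf a_i\wedge z,\mathbf a_j\wedge z]=2\,\mathbf a_i\wedge\mathbf a_j$. Let $g\in\fl_\varphi^*$ be generic. Since $m\ge3$, the equations $t_i+t_j=0$ for $i\ne j$ have only the zero solution. The $B_g$-orthogonal of $A\wedge A$ is therefore $(A\wedge z)\oplus(A\wedge A)$, on which $B_g$ has rank $2\lfloor m/2\rfloor$. By Lemma~\ref{lem:block}, $\rank B_g=2m+2\lfloor m/2\rfloor$.
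\end{proof}

\subsection{The core}
We first isolate a part of $E$ on which all H-sequences behave in the same way.

\begin{definition}
The core is the set of roots of $E$ involving only the $a_i$ and $b_i$. Let $\sigma_i=a_i+b_i$, let $w_{ji}=a_j-b_i$ for $j>i$, and let
\[
 K_i=\{\sigma_i\}\cup\{a_i-a_j,\ a_j+b_i,\ a_i+b_j,\ b_i-b_j\mid j>i\}
 \cup\{a_i-b_j,\ b_i+b_j\mid j\ge i\}.
\]
The $i$th block $D_i$ consists of the seven roots
\[
 u_i=\eps_1-a_i,\quad x_i=a_i-c,\quad y_i=a_i-d,\quad
 p_i^\pm=c\pm b_i,\quad r_i^\pm=d\pm b_i.
\]
Put $\zeta=\eps_1-d$ and $\eta=c+d$.
\end{definition}

The core is the disjoint union of the sets $K_i$ and the roots $w_{ji}$. Its complement in $E$ consists of the blocks and the five roots $\zeta$, $\eta$, $\eps_1-c$, $c-d$ and $2d$. The roots $\zeta$ and $\eta$ are maximal in $E$. The root $\sigma_i$ is at least as large as every root of $K_j$ for $j\ge i$, and as every root $\eps_k-\eps_n$ in which $\eps_k$ is $a_i$ or comes after it.

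\begin{lemma}\label{lem:core}
In every H-sequence, $\sigma_1,\dots,\sigma_m$ are pivots in this order, and $K_i$ is removed at the step with pivot $\sigma_i$. No other pair contains a core root. In particular, every $w_{ji}$ is a pivot.
\end{lemma}
\begin{proof}
We use induction on the steps. Suppose that $K_1,\dots,K_{i-1}$ have been removed as stated, that all roots of $K_i,\dots,K_m$ are present, and that no other pair has contained a core root. Here $1\le i\le m+1$. Let $\theta$ be the next pivot.

If $\theta$ belongs to some $K_j$, then $\theta=\sigma_i$ by (R2). Its decompositions are $(a_i-\lambda)+(b_i+\lambda)$, where $\lambda$ comes after $a_i$, and $(a_i+b_j)+(b_i-b_j)$, where $j>i$. For $\lambda\in\{c,d\}$, no core root occurs. For $\lambda=b_j$ with $j<i$, the second summand lies in $K_j$ and is absent. The other decompositions use exactly the roots of $K_i\setminus\{\sigma_i\}$, as required.

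Otherwise we must show that no core root is paired at this step. With $\lambda\in\{c,d\}$, the decompositions of $\theta$ which involve a core root are among the following:
\begin{align*}
 a_j-\lambda&=(a_j-a_k)+(a_k-\lambda),&
 \lambda-b_k&=(b_j-b_k)+(\lambda-b_j),\\
 \lambda+b_k&=(b_j+b_k)+(\lambda-b_j),&
 \lambda+b_k&=(b_k-b_j)+(\lambda+b_j),\\
 w_{kj}&=(a_k-a_n)+(a_n-b_j),&
 w_{kj}&=(b_n-b_j)+(a_k-b_n),\\
 u_k&=(a_j-a_k)+u_j.
\end{align*}
In the first six, the first summand lies in a set $K_e$ with $\theta<\sigma_e$. If that summand were present, so would be $\sigma_e$, contrary to (R2).

In the last, suppose that $a_j-a_k$ is present. Then $\sigma_k$ is present. Since $u_k<\zeta$, the root $\zeta$ was an earlier pivot. The root $u_k$ was present at that step. So was $y_k$. Indeed, $y_k<\sigma_k$ has not been a pivot, and it is a summand only of $\zeta$, of the $y_n$ with $n<k$, and of the roots $a_k\pm b_n$. A decomposition of $y_n$ involving $y_k$ uses a core root. Among the $a_k\pm b_n$, the only possible pivots are $\sigma_k$ and the roots $w_{kn}<\sigma_k$, none of which has been chosen. Hence $u_k$ was paired with $y_k$ at $\zeta$, a contradiction.
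\end{proof}

\subsection{The length of an H-sequence}
By Lemma~\ref{lem:core}, the core contains exactly $m+\binom m2$ pivots. The possible pairs outside the core are as follows.
\begin{center}
\begin{tabular}{ll}
\toprule
Pivot & Pairs\\
\midrule
$\zeta$ & $\{u_i,y_i\}$, $\{\eps_1-c,\,c-d\}$\\
$\eps_1-c$ & $\{u_i,x_i\}$\\
$\sigma_i$ & $\{x_i,p_i^+\}$, $\{y_i,r_i^+\}$\\
$w_{ji}$ & $\{x_j,p_i^-\}$, $\{y_j,r_i^-\}$\\
$\eta$ & $\{p_i^+,r_i^-\}$, $\{p_i^-,r_i^+\}$, $\{c-d,\,2d\}$\\
$2d$ & $\{r_i^+,r_i^-\}$\\
$y_i$ & $\{c-d,\,x_i\}$\\
$p_i^\pm$ & $\{c-d,\,r_i^\pm\}$\\
\bottomrule
\end{tabular}
\end{center}
Call a pair removed at some $w_{ji}$ a cross pair. These are the only pairs which meet two blocks.

\begin{proposition}\label{prop:CH}
Every H-sequence of $E$ has length at least $\ell+\binom m2$.
\end{proposition}
\begin{proof}
Suppose that exactly $t$ of the $\sigma_i$ are chosen before the first of $\zeta$ and $\eta$. Call $D_i$ early if $i\le t$, and late otherwise. Every root outside the core, apart from the $x_i$ and $y_i$, is at most $\zeta$ or at most $\eta$. Also $x_i$, $y_i$ and the $w_{ij}$ are smaller than $\sigma_i$. Until $\zeta$ or $\eta$ is chosen, it follows by induction that all pivots lie in the core, that the step $\sigma_i$ removes $x_i,y_i,p_i^+,r_i^+$, and that no cross pair occurs. At that moment, therefore, late blocks are intact and each early block is reduced to $\{u_i,p_i^-,r_i^-\}$.

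The first of $\zeta$ and $\eta$ pairs $c-d$ with one of $\eps_1-c$ and $2d$. The other of these two roots is then a pivot, as are $\zeta$ and $\eta$. It remains to show that the blocks contain at least $m$ pivots. By the table, $u_i$ is a pivot in each early block. Since a block has odd size, a block which meets no cross pair contains a pivot.

Suppose first that $\zeta$ precedes $\eta$. The step $\zeta$ removes $u_j$ and $y_j$ from every late block, so no $y_j$ remains. Thus $r_i^-$ is a second pivot in each early block, and every cross pair has the form $\{x_j,p_i^-\}$ with $D_j$ late. We claim that $D_i$ is early. The root $x_j$ survives the step $\sigma_j$, so $p_j^+<\sigma_j$ must have been paired at $\eta$ before that step. Hence $\eta$ precedes $w_{ji}$, and $p_i^-$ is present at $\eta$. If $D_i$ were late, the table shows that $r_i^+$ would also be present at $\eta$, and $p_i^-$ would be removed there. This proves the claim. There are thus at most $t$ cross pairs, each meeting one late block. The blocks contain at least $2t+(m-t)-t=m$ pivots.

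Suppose now that $\eta$ precedes $\zeta$. The step $\eta$ reduces each late block to $\{u_j,x_j,y_j\}$, so each cross pair joins a late block to an early one. The roots $x_j,y_j,p_i^-,r_i^-$ are smaller than $w_{ji}$, so none of them is a pivot before $w_{ji}$. Between $\eta$ and $\zeta$, they can be paired only in cross pairs. By induction, a step $w_{ji}$ in this period removes either all four or none of them. Let $e$ be the number of steps removing all four. They involve $e$ early blocks and $e$ late blocks, and $u_j$ is a pivot in each of these late blocks.

All $u_j$ are present when $\zeta$ is chosen, so no $y_j$ survives that step. In each of the other $t-e$ early blocks, $r_i^-$ is therefore a second pivot. At most $t-e$ cross pairs occur after $\zeta$, since each uses the root $p_i^-$ of one of these blocks. Every late block which meets none of them contains a pivot. The blocks thus contain at least $t+(t-e)+(m-t)-(t-e)=m$ pivots.

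In both cases the length is at least $m+\binom m2+3+m=\ell+\binom m2$.
\end{proof}

\begin{theorem}\label{thm:C}
In type $C_{2m+3}$ with $m\ge3$, the upper set $\Phi$ above satisfies
$\ind\fq_\Phi=\binom m2-2\lfloor m/2\rfloor$ and $\mu(\Phi)=\binom m2$.
\end{theorem}
\begin{proof}
The index is given by Proposition~\ref{prop:Cindex}. Proposition~\ref{prop:CH} and \eqref{eq:mu} give $\mu(\Phi)\ge\binom m2$. For equality, begin with the pivots $\zeta,\sigma_1,\dots,\sigma_m,\eta$. The remaining roots are $2d$, the $r_i^-$ and the $w_{ji}$, and all of them become pivots. This H-sequence has length $\ell+\binom m2$ and spans $\fh^*$.
\end{proof}

\section{Comparison and further consequences}\label{sec:comparison}

We extend the counterexamples to larger root systems, and then compare the reasons for which the bound fails.

\begin{lemma}\label{lem:levi}
Let $\fg'\subset\fg$ be the simple subalgebra of a connected subdiagram of rank $\ell'$, with positive roots $\Delta'^+$. For an upper set $\Phi'\subseteq\Delta'^+$, put $\Phi=\Phi'\cup(\Delta^+\setminus\Delta'^+)$. Then $\Phi$ is an upper set, and
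\[
 \ind\fq_\Phi=\ind\fq_{\Phi'}+\ell-\ell',\qquad
 \mu(\Phi)=\mu(\Phi')+\ell-\ell'.
\]
\end{lemma}
\begin{proof}
A positive root smaller than a root of $\Delta'^+$ belongs to $\Delta'^+$, so $\Phi$ is an upper set. The complements of $\Phi$ and $\Phi'$ coincide and have the same H-sequences. Finally, $\fq_\Phi$ is the direct sum of $\fq_{\Phi'}$ and the common kernel in $\fh$ of the roots of $\fg'$, which is central of dimension $\ell-\ell'$.
\end{proof}

\begin{theorem}\label{thm:all}
The inequality \eqref{eq:RY} is strict for some ideal in types $B_\ell$ and $D_\ell$ with $\ell\ge7$, in type $C_\ell$ with $\ell\ge9$, and in types $E_6$, $E_7$ and $E_8$. In each classical series, the largest error tends to infinity with $\ell$.
\end{theorem}
\begin{proof}
For odd $\ell$, Theorem~\ref{thm:BD} gives an error of at least $\ell-5$ in types $B$ and $D$, and Theorem~\ref{thm:C} gives an error of $2\lfloor(\ell-3)/4\rfloor$ in type $C$. For even $\ell$, apply Lemma~\ref{lem:levi} to the subdiagram of the same series and rank $\ell-1$. For type $E$, apply Theorem~\ref{thm:E6} and the same lemma.
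\end{proof}

\begin{remark}
Righi and Yu also prove that $\ind\fm_\Phi\le\min_\hh|\hh|$. Our examples show that the error in this bound is unbounded in types $B$ and $D$. Indeed, $\fm_\Phi$ has codimension $\ell$ in the Frobenius algebra of Theorem~\ref{thm:BD}, so $\ind\fm_\Phi\le\ell$. On the other hand, $|\hh|\ge2\ell-5$ by Proposition~\ref{prop:BDH}.
\end{remark}

\begin{remark}
One might try to repair the conjecture by allowing any present root to be a pivot. This does not help in types $D$ and $E$. Rule (R1), Lemma~\ref{lem:unique} and Proposition~\ref{prop:anyfield} remain valid for such sequences. The proofs of Proposition~\ref{prop:E6H} and of Proposition~\ref{prop:BDH} in type $D$ use no other property of H-sequences. In these types the bound fails because an H-sequence needs a Pfaffian monomial contributed by a single matching, whereas the true rank can be attained only through several matchings with the same monomial.
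\end{remark}

\end{document}
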